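\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{remark}{\sc Remark}
\def\R{\mathbb R}
\def\p{\partial}
\def\E{\mathcal E}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Singularity formation for inviscid drops]{Finite-time singularity formation for inviscid drops in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-phase incompressible Euler equations with surface tension. In two and three dimensions, every heavy drop surrounded by a potential flow above a floor has a finite lifespan, bounded explicitly in terms of its energy and weight. There is no symmetry or smallness assumption. In a planar basin the lifespan is finite for arbitrary square integrable vorticity. In bounded planar containers we remove the symmetry and shape assumptions from a theorem of Coutand, and we show that some smallness is necessary there.

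We also prove that singularities need neither gravity nor a wall: for any two positive densities, a single irrotational drop with a thin neck can break down in arbitrarily short time, with arbitrarily small initial kinetic energy.
\end{abstract}

\maketitle

\section{Introduction}

Several ways in which a moving boundary in an ideal fluid can become singular are now understood. An immersed rigid body can reach the wall in finite time (\cite{HM}, \cite{MR}). The free boundary of a single fluid can touch itself in a splash (\cite{CCFGG}, \cite{CS14}), and a tubular cavity can collapse onto a circle (\cite{LY}).

Much less is known for an interface between two fluids of positive density. Surface tension makes this problem locally well-posed (\cite{Am}, \cite{AM} without vorticity, \cite{CCS}, \cite{SZ} with vorticity). Pinching of the interface was observed numerically by Hou, Lowengrub and Shelley \cite{HLS}, but the splash mechanism is ruled out by Fefferman, Ionescu and Lie \cite{FIL} and by Coutand and Shkoller \cite{CS16}. Without gravity there are drops which translate or spiral forever (\cite{MNS}, \cite{GNS}).

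The only breakdown theorem that we know for this system is due to Coutand \cite{Co}. He considers a heavy planar drop near the bottom of a bounded container. The container and the data are symmetric about a vertical axis, and the height and perimeter of the drop, the velocities and the outer vorticity are small. From the motion of the center of gravity he obtains a Riccati inequality for the velocity on the wall. That idea is the starting point of all our breakdown results. The present paper shows that above a floor it leads to breakdown without symmetry or smallness, and in three dimensions, and that it also produces singularities far from any wall.

We write $\Omega\subset\R^d$, $d\in\{2,3\}$, for the container, $\Omega^+(t)$ for the drop and $\Omega^-(t)$ for the surrounding fluid. The densities are $\rho^\pm>0$, the surface tension is $\sigma>0$, and $\omega_0^-$ is the initial outer vorticity. The apparent weight of the drop is
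$$W=(\rho^+-\rho^-)\,g\,|\Omega^+|.$$
We let $E_0$ be the initial energy (\ref{energy}) and $\E=E_0-\sigma P_0$, where $P_0$ is the perimeter of a ball of volume $|\Omega^+|$. A solution always means a classical solution on a time interval $[0,T)$, as defined in Section \ref{s:problem}.

The paper is organized as follows. Sections \ref{s:problem} and \ref{s:energy} contain the equations and some elementary estimates. In Section \ref{s:floor} we prove our main result.

\begin{theorem}\label{t:floor}
Let $d\in\{2,3\}$, $W>0$ and $\Omega=\{x_d>f(x_1,\dots,x_{d-1})\}$, where $f\ge0$ is smooth and $|\nabla f|\le L$. Every solution whose initial outer velocity is a gradient satisfies
\begin{equation}\label{lifespan}
T\le C_L\left(\frac{\sqrt{\rho^+\ell^{d}\E}}{W}+\sqrt{\frac{\rho^-\ell^{d+1}}{W}}\right),\qquad \ell=\Big(\frac{E_0}{\sigma}\Big)^{\frac1{d-1}},
\end{equation}
where $C_L$ depends only on $L$.
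\end{theorem}

The shape, size and height of the drop are arbitrary, and so is the vorticity inside it. In particular, every heavy drop released from rest breaks down. For a ball of radius $r$ released at height $h$ above a flat floor, with $Wh\le\sigma r^{d-1}$, the bound is at most a constant multiple of the free-fall time $\sqrt{\rho^+h/((\rho^+-\rho^-)g)}$.

The argument of \cite{Co} confines the drop by means of its perimeter. This is impossible in three dimensions, where a surface of bounded area may have arbitrarily long fingers. We estimate instead the Kelvin impulse in terms of the area of the interface, with no information on its position or diameter (Lemma \ref{l:impulse}).

In Section \ref{s:local} we localize the impulse. This allows vorticity in the plane, and gives in Section \ref{s:basin} the following result.

\begin{theorem}\label{t:basin}
Let $d=2$, $W>0$ and $\Omega=\{x_2>f(x_1)\}$, where $f\ge0$ is smooth. Assume either that $f(x_1)\to\infty$ as $|x_1|\to\infty$, or that the drop remains symmetric about $x_1=0$. Then every solution with $\omega_0^-\in L^2$ has $T<\infty$.
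\end{theorem}

Section \ref{s:bounded} treats bounded containers.

\begin{theorem}\label{t:bounded}
Let $\Omega\subset\R^d$ be bounded, with connected $C^3$ boundary and $\inf_\Omega x_d=0$. Let $B$ be an open ball centered at a point of $\p\Omega\cap\{x_d>0\}$. There are $c,C>0$, depending only on $\Omega$ and $B$, with the following property. Suppose that $W>0$, that $\omega_0^-=0$ if $d=3$, and that
\begin{equation}\label{small}
\E+\sqrt{\rho^-\E}\,\|\omega_0^-\|_{L^2}\le cW.
\end{equation}
Then $T\le C\sqrt{\rho^+/W}$ in each of the following cases:

\noindent 1) $d=2$ and $E_0\le\sigma H$, where $H=\sup_\Omega x_2$;

\noindent 2) $d=3$, the container and the solution are invariant under rotations about the $x_3$-axis, the interface is a topological sphere, and $E_0\le\sigma R^2$, where $R$ is the largest distance from $\overline\Omega$ to the axis;

\noindent 3) the drop does not meet $B$ for $t<T$.
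\end{theorem}

In \cite{Co}, $E_0/\sigma$ is small compared with the container, and $E_0+\|\omega_0^-\|_{L^2}^2$ is small compared with $W$. Up to the value of the constants, and with heights measured from the lowest point, case 1) therefore contains that theorem. It needs no symmetry and no condition on the shape of $\Omega$. Since (\ref{small}) involves $\E$ rather than $E_0$, it also covers arbitrarily small round drops at fixed $\sigma$.

In Section \ref{s:neck} we show that a singularity can be caused by the interface alone. Here \emph{symmetric} means invariant under $x_1\mapsto-x_1$ and, if $d=3$, under rotations about the $x_1$-axis. In any class where uniqueness holds, symmetric data have symmetric solutions.

\begin{theorem}\label{t:neck}
Let $\rho^+,\rho^-,\sigma>0$ be arbitrary. If $d=2$, let $g\ge0$ and let $\Omega$ be $\R^2$ or a smooth bounded symmetric domain. If $d=3$, let $g=0$ and $\Omega=\R^3$. For every $\eps>0$ there are smooth symmetric data, with a drop diffeomorphic to a ball, potential flow in both phases and kinetic energy at most $\eps$, such that every symmetric solution has $T\le\eps$. If $d=2$, the drop stays in a compact subset of $\Omega$ independent of $\eps$.
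\end{theorem}

This includes the classical vortex sheet with equal densities and no gravity. The conclusion of \cite{Co} leaves open that breakdown is a contact with the wall, or a divergence of $\int_0^T\int_{\p\Omega}|u^-|^2$. Neither occurs in Theorem \ref{t:neck} (see Lemma \ref{l:rellich}).

Finally, Section \ref{s:global} shows that circulation can hold a drop up forever.

\begin{proposition}\label{p:global}
Let $d=2$, $\rho^+>\rho^->0$ and $\sigma>0$. For all sufficiently small $g>0$ there are global solutions, irrotational in both phases, in which the drop

\noindent 1) is at rest in a disc, with $E_0\le\sigma H$;

\noindent 2) translates horizontally in the half-plane $\{x_2>0\}$.
\end{proposition}

Thus (\ref{small}) cannot be omitted from Theorem \ref{t:bounded}, and Theorem \ref{t:basin} fails for general data above a flat floor. In the plane, ``gradient'' cannot be weakened to ``irrotational'' in Theorem \ref{t:floor}.

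\begin{remark}
The theorems bound the lifespan of every classical solution, and so do not depend on an existence theory. For the Sobolev solutions of \cite{CCS}, \cite{SZ} they mean that in finite time the norm becomes unbounded, or the interface touches itself or the wall; see \cite[Section 9]{Co} for the blow-up which accompanies contact in the plane. We do not determine the form of the singularity. In three dimensions we do not treat outer vorticity, and in a bounded container without symmetry we obtain only the conditional case 3).
\end{remark}

\section{The two-phase problem and notations}\label{s:problem}

The drop $\Omega^+(t)$ is a bounded open set with closure in $\Omega$ and connected boundary $\Gamma(t)$, and $\Omega^-(t)=\Omega\setminus\overline{\Omega^+(t)}$. We denote by $n$ the outer unit normal of $\Omega$, by $\nu$ that of $\Omega^+(t)$, and by $\kappa=\dv_\Gamma\nu$ the curvature. With $\nabla_u=u\cdot\nabla$ and $g\ge0$, the equations are
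\begin{subequations}\label{euler}
\begin{alignat}{2}
\rho^\pm(u^\pm_t+\nabla_{u^\pm}u^\pm)+\nabla p^\pm&=-\rho^\pm g e_d&\quad&\text{in }\Omega^\pm(t),\\
\dv u^\pm&=0&&\text{in }\Omega^\pm(t),\\
p^+-p^-&=\sigma\kappa&&\text{on }\Gamma(t),\\
u^+\cdot\nu&=u^-\cdot\nu&&\text{on }\Gamma(t),\\
u^-\cdot n&=0&&\text{on }\p\Omega,
\end{alignat}
\end{subequations}
and $\Gamma(t)$ moves with normal velocity $u^\pm\cdot\nu$. We write $\rho,u,p,\omega$ for the functions equal to $\rho^\pm,u^\pm,p^\pm,\operatorname{curl}u^\pm$ in $\Omega^\pm(t)$. Volumes and surface measures are both denoted by $|\cdot|$, and $\nabla^\perp=(-\p_2,\p_1)$.

For a \emph{classical solution} on $[0,T)$, we require $\Gamma(t)$ to be embedded, with a parametrization of class $C^0_tC^2\cap C^1_tC^1$. Up to the boundary of each phase, $u^\pm$ is $C^1$ in $(x,t)$, and $p^\pm$ and $\nabla p^\pm$ are continuous. If $\Omega$ is unbounded, we also require that $u^-$ be bounded on compact time intervals, and that the energy (\ref{energy}) satisfy $E(t)\le E_0<\infty$. No other condition at infinity is used.

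By Kelvin's theorem, a phase which is initially irrotational, or potential, remains so. In the plane the vorticity is transported, so $\|\omega\|_{L^2(\Omega^-(t))}$ is constant.

\section{Conservation of energy and a differential inequality}\label{s:energy}

Let $x^+(t)$ be the center of gravity of the drop. The energy is
\begin{equation}\label{energy}
E(t)=K(t)+\sigma|\Gamma(t)|+Wx_d^+(t),\qquad K(t)=\frac12\int_\Omega\rho|u|^2 .
\end{equation}
It is conserved in a bounded container, so $E(t)\le E_0$ in all cases. If $W>0$ and $\Omega\subset\{x_d>0\}$, the isoperimetric inequality shows that all three terms in
\begin{equation}\label{bounds}
K(t)+\sigma(|\Gamma(t)|-P_0)+Wx_d^+(t)\le\E
\end{equation}
are nonnegative. In particular $|\Gamma(t)|\le E_0/\sigma$. In the plane it follows that
\begin{equation}\label{diam}
\operatorname{diam}\Omega^+(t)\le\frac{E_0}{2\sigma},\qquad \sup_{\Omega^+(t)}x_2\le\frac{\E}{W}+\frac{E_0}{2\sigma}.
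\end{equation}

Each of our four theorems ends with an application of the next lemma.

\begin{lemma}\label{l:ode}
Let $a\ge0$, $b,k>0$ and $\mu\in\R$. Suppose that $F\in C^1([0,T))$ and $z\ge0$ satisfy
$$F'\ge\mu+kz^2,\qquad |F|\le a+bz.$$
1) If $\mu>0$, then $T\le 2a/\mu+\pi b/\sqrt{k\mu}$.

\noindent 2) If $F(0)>a$ and $k(F(0)-a)^2\ge2b^2|\mu|$, then $T\le 2b^2/(k(F(0)-a))$.
\end{lemma}

\begin{proof}
We have $F'\ge\Phi(F)$, where $\Phi(s)=\mu+kb^{-2}(|s|-a)_+^2$. In the first case $T\le\int_\R ds/\Phi(s)$. In the second, $\Phi(s)\ge k(s-a)^2/(2b^2)>0$ for $s\ge F(0)$, so $F$ increases and $T\le\int_{F(0)}^\infty ds/\Phi(s)$.
\end{proof}

\section{Finite-time singularity formation above a floor}\label{s:floor}

In this section we are in the setting of Theorem \ref{t:floor}, and $C$ depends only on $L$.

\subsection{Evolution of the impulse}
Write $u^-=\nabla\phi$, with $\phi=0$ at a fixed point of $\p\Omega$. The vertical Kelvin impulse is
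$$I(t)=\rho^+\int_{\Omega^+(t)}u_d^+-\rho^-\int_{\Gamma(t)}\phi\,\nu_d .$$
The following identity is classical in bubble dynamics (\cite{BE}, \cite{Bl}), and it corresponds to the identity of \cite[Section 7]{Co}.

\begin{lemma}\label{l:kelvin}
We have $u^-(t)\in L^2(\p\Omega)$ and
$$I'(t)=-W+\frac{\rho^-}2\int_{\p\Omega}|u^-|^2n_d .$$
\end{lemma}

\begin{proof}
Bernoulli's law says that $p^-+\rho^-(\phi_t+\frac12|u^-|^2+gx_d)$ is constant in space. Since $\int_\Gamma\nu=\int_\Gamma\kappa\nu=0$ and $\int_\Gamma x_d\nu_d=|\Omega^+|$,
$$\frac d{dt}\,\rho^+\!\int_{\Omega^+}u^+_d=-\int_\Gamma p^-\nu_d-\rho^+g|\Omega^+|=\rho^-\int_\Gamma\Big(\phi_t+\frac{|u^-|^2}2\Big)\nu_d-W.$$
For a smooth function $\varphi$, the transport theorem applied to $\int_{\Omega^+}\p_d\varphi$ gives
$$\frac d{dt}\int_\Gamma\varphi\,\nu_d=\int_\Gamma\big(\varphi_t\,\nu_d+(u\cdot\nu)\,\p_d\varphi\big).$$
By extension and $C^1$ approximation this holds for $\varphi=\phi$. Hence
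$$I'=-W+\rho^-\int_\Gamma Q\cdot\nu,\qquad Q=\tfrac12|u^-|^2e_d-u^-_du^- .$$
The field $Q$ is integrable and divergence free in $\Omega^-$, and $Q\cdot n=\frac12|u^-|^2n_d\le0$ on $\p\Omega$. Apply the divergence theorem to $\zeta(|x|/\lambda)Q$, where $\zeta$ is a nonincreasing cutoff equal to $1$ near $0$, and let $\lambda\to\infty$. Monotone convergence gives $\int_\Gamma Q\cdot\nu=\int_{\p\Omega}Q\cdot n$. Since $n_d\le-(1+L^2)^{-1/2}$, both assertions follow.
\end{proof}

\subsection{An estimate depending only on the area of the interface}

\begin{lemma}\label{l:impulse}
If $|\Gamma(t)|\le\ell^{d-1}$, then
$$\Big|\int_{\Gamma}\phi\,\nu_d\Big|\le C\ell^{\frac d2}\|\nabla\phi\|_{L^2(\Omega^-)}+C\ell^{\frac{d+1}2}\|\nabla\phi\|_{L^2(\p\Omega)} .$$
\end{lemma}

\begin{proof}
Let first $d=2$. Fix $\bar x\in\Gamma$ and a cutoff $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi=(x_1-\bar x_1)\zeta(|x-\bar x|/\ell)$. Then $\nabla^\perp\chi=e_2$ on $\Gamma$, and $\nabla^\perp\chi\cdot n=-\p_\tau\chi$ on $\p\Omega$, where $\tau$ is the unit tangent with $\tau_1>0$. Therefore
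$$\int_\Gamma\phi\,\nu_2=\int_{\p\Omega}\chi\,\p_\tau\phi-\int_{\Omega^-}\nabla\phi\cdot\nabla^\perp\chi ,$$
and the Cauchy--Schwarz inequality gives the result.

Let now $d=3$. We truncate $\phi$, in the spirit of the Poincar\'e inequality of De Giorgi, Carriero and Leaci \cite{DCL}. By scaling we may assume that $\ell=1$ and $\|\nabla\phi\|_{L^2(\Omega^-)}=1$. Adding a constant does not change the left-hand side. Extending $\phi$ to $\R^3$ and using the Sobolev inequality, we may thus assume that $\phi\in L^6(\Omega^-)$. We have no uniform bound on this norm and use only that it is finite.

Let $\psi$ be the positive or the negative part of $\phi$. It suffices to estimate $\int_\Gamma\psi\,\nu_3$. For $s>0$ set
$$V(s)=|\{x\in\Omega^-:\psi>s\}|,\qquad w_s=\min\big((\psi-s)_+,s\big),$$
and extend $w_s$ by zero to $\Omega^+$. Then $w_s\in BV(\Omega)$. Its jump across $\Gamma$ is at most $s$, so its total variation is at most $V(s)^{1/2}+s$. The Sobolev and trace inequalities for $BV$ functions in a half-space, transferred to $\Omega$ by flattening the floor, give
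\begin{equation}\label{bv}
sV(2s)^{2/3}+s\,|\{x\in\p\Omega:\psi>2s\}|\le C\big(V(s)^{1/2}+s\big).
\end{equation}
The number $M=\sup_{0<s\le1}s^6V(s)$ is finite because $\psi\in L^6$. Applying (\ref{bv}) at $s/2$, we get for $s\le1$
$$s^6V(s)\le C\big(s^6V(s/2)\big)^{3/4}+Cs^6 .$$
Thus $M\le CM^{3/4}+C$, and so $M\le C$. With (\ref{bv}) at $s=1$, this yields
\begin{equation}\label{levels}
V(1)\le C,\qquad |\{x\in\p\Omega:\psi>2\}|\le C .
\end{equation}

Write $\psi=\min(\psi,2)+v$. The first term contributes at most $2$ to $|\int_\Gamma\psi\,\nu_3|$. By (\ref{levels}), $v\in W^{1,1}(\Omega^-)$ and $\|\nabla v\|_{L^1(\Omega^-)}\le C$. On the floor, $v$ vanishes outside a set of area at most $C$, so the two-dimensional Sobolev inequality gives
$$\|v\|_{L^1(\p\Omega)}\le C\|v\|_{L^2(\p\Omega)}\le C\|\nabla_{\p\Omega}v\|_{L^1(\p\Omega)}\le C\|\nabla\phi\|_{L^2(\p\Omega)} .$$
We conclude by the identity $\int_\Gamma v\,\nu_3=\int_{\p\Omega}v\,n_3-\int_{\Omega^-}\p_3v$.
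\end{proof}

\subsection{Proof of Theorem \ref{t:floor}}
Let $F=-I$ and $z=\|u^-\|_{L^2(\p\Omega)}$. By (\ref{bounds}) we have $K\le\E$ and $|\Gamma(t)|\le\ell^{d-1}$, whence $|\Omega^+|\le C\ell^d$. Lemmas \ref{l:kelvin} and \ref{l:impulse}, with $\rho^-<\rho^+$, give
$$F'\ge W+\frac{\rho^-}{2\sqrt{1+L^2}}\,z^2,\qquad |F|\le C\sqrt{\rho^+\ell^d\E}+C\rho^-\ell^{\frac{d+1}2}z .$$
Lemma \ref{l:ode} now gives (\ref{lifespan}).\qed

\section{Evolution of a localized impulse}\label{s:local}

Let $G$ be either $\Omega$ or, for a solution invariant under $x_1\mapsto-x_1$, the set $\Omega\cap\{x_1>0\}$. In this section $n$ is the outer normal of $G$. In both cases $u\cdot n=0$ on $\p G$.

Let $\Sigma$ be a compact subset of the regular part of $\p G$ which $\Gamma(t)$ does not meet during the time considered. We assume that $\Sigma$ is adjacent to a single phase, of density $\rho^*$, and that this phase is irrotational if $d=3$. Take a vector field $X\in C^1_c(\overline G)$ and a $C^1$ tangent field $\beta$ on $\p G$, with $X|_{\p G}$ and $\beta$ supported in $\Sigma$, such that
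\begin{equation}\label{pair}
\dv X=0\ \text{ in }G,\qquad X\cdot n=\dv_{\p G}\beta\ \text{ on }\p G .
\end{equation}
We define
\begin{equation}\label{J}
J(t)=\int_G\rho\,u\cdot X+\rho^*\int_\Sigma u\cdot\beta .
\end{equation}

\begin{lemma}\label{l:local}
We have
$$J'=\frac{\rho^*}2\int_\Sigma|u|^2X\cdot n-g\int_G(\rho-\rho^*)X_d+\int_G\rho\,u\cdot\nabla_uX-\sigma\int_{\Gamma\cap G}\dv_\Gamma X .$$
\end{lemma}

\begin{proof}
The transport theorem and (\ref{euler}), used in each phase, give
$$\frac d{dt}\int_G\rho\,u\cdot X=\int_G\rho\,(u\cdot\nabla_uX-gX_d)-\sigma\int_{\Gamma\cap G}\kappa\,X\cdot\nu-\int_\Sigma p\,X\cdot n .$$
Since $X$ vanishes on $\Gamma\cap\p G$, we have $\int_{\Gamma\cap G}\kappa X\cdot\nu=\int_{\Gamma\cap G}\dv_\Gamma X$. On $\Sigma$ the vector $\nabla_uu-\frac12\nabla|u|^2$ has no tangential component: it is zero if $d=3$, and equals $\omega\,(-u_2,u_1)$ if $d=2$. Therefore, with $q=p+\frac12\rho^*|u|^2+\rho^*gx_d$,
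$$\frac d{dt}\,\rho^*\!\int_\Sigma u\cdot\beta=-\int_\Sigma\beta\cdot\nabla q=\int_\Sigma q\,X\cdot n .$$
We add the two identities and use $\int_\Sigma x_d\,X\cdot n=\int_GX_d$.
\end{proof}

The function $X\cdot n$ has mean zero. Where it is positive, we control the velocity by a Rellich identity, as in \cite[Section 8]{Co}.

\begin{lemma}\label{l:rellich}
Let $Y\in C^1_c(\overline G)$ be a vector field whose support $D$ does not meet $\Gamma(t)$. Then
$$\int_{\p G}|u|^2\,Y\cdot n\le C\|\nabla Y\|_{L^\infty}\|u\|_{L^2(D)}^2+2\|Y\|_{L^\infty}\|u\|_{L^2(D)}\|\omega\|_{L^2(D)} ,$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Integrate over $G$ the identity
$$\dv\big(|u|^2Y-2(u\cdot Y)u\big)=|u|^2\dv Y-2u\cdot\nabla_uY+Y\cdot(\nabla|u|^2-2\nabla_uu),$$
and use $|\nabla|u|^2-2\nabla_uu|\le2|u||\omega|$.
\end{proof}

\section{Finite-time singularity formation with large vorticity}\label{s:basin}

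\begin{proof}[Proof of Theorem \ref{t:basin}]
Under either assumption, (\ref{diam}) gives $R>0$ such that $\Omega^+(t)\subset[-R,R]\times[0,R]$ for all $t<T$. This is the only use of these assumptions.

Let $\xi(x_1)\in[0,1]$ be smooth, zero near $[-R,R]$ and equal to $1$ for $|x_1|\ge R+1$. Let $\zeta$ be a cutoff equal to $1$ on $[0,1]$. Apply Lemma \ref{l:rellich} to $Y=-\xi(x_1)\zeta(|x|/\lambda)e_2$ and let $\lambda\to\infty$. We obtain
\begin{equation}\label{far}
\int_{|x_1|\ge R+1}|u^-(x_1,f(x_1),t)|^2\,dx_1\le M,
\end{equation}
where $M$ depends only on $\E/\rho^-$ and $\|\omega_0^-\|_{L^2}$.

The constant $M$ may be large, so we spread the positive part of $X\cdot n$ over a long stretch of the floor. Given $\eps>0$, choose $\chi\in C_c^\infty(\R)$ with
$$\chi'=1\ \text{ on }[-R-1,R+1],\qquad \chi'\ge-\eps,\qquad|\chi''|\le\eps .$$
The last condition is obtained from the first two by replacing $\chi$ with $\lambda\chi(\cdot/\lambda)$ for large $\lambda$. Put
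$$X=\nabla^\perp\big(\chi(x_1)\zeta(x_2/\Lambda)\big),\qquad\beta=-\chi(x_1)\,\tau .$$
We take $\Lambda$ larger than $R$ and than the maximum of $f$ on the support of $\chi$, and so large that $|\nabla X|\le2\eps$. Then (\ref{pair}) holds with $G=\Omega$. Moreover $X=e_2$ near the drop, and $X\cdot n\,dl=-\chi'\,dx_1$ on the floor.

Let $F=-J$ and $z^2=\int_{|x_1|\le R+1}|u^-(x_1,f(x_1),t)|^2dx_1$. Lemma \ref{l:local} and (\ref{far}) give
$$F'\ge W-4\eps\E-\frac{\eps\rho^-M}2+\frac{\rho^-}2z^2\ge\frac W2+\frac{\rho^-}2z^2,$$
once $\eps$ is fixed small enough. By (\ref{J}), (\ref{bounds}) and (\ref{far}), $|F|\le a+bz$ with $a,b$ independent of time. Lemma \ref{l:ode} shows that $T<\infty$.
\end{proof}

\section{Finite-time singularity formation in a bounded container}\label{s:bounded}

We first bound the upper part of the interface by its isoperimetric deficit, using a standard slicing argument.

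\begin{lemma}\label{l:slice}
Let $\delta>0$ and $v(s)=|\Omega^+\cap\{x_d>s\}|$. If $v(\delta/2)\le8^{-d}\min(|\Omega^+|,\delta^d)$, then $|\Gamma\cap\{x_d>\delta\}|\le4(|\Gamma|-P_0)$.
\end{lemma}

\begin{proof}
Put $A(s)=|\Gamma\cap\{x_d>s\}|$, $m=-v'$, $D=|\Gamma|-P_0$ and $\theta=1-1/d$. Write $P_0=c_d|\Omega^+|^\theta$, and note that $c_d>d$. The divergence theorem gives $m\le A$. For almost every $s>\delta/2$, the isoperimetric inequality for the parts of the drop above and below height $s$ gives $c_dv^\theta\le A+m\le2A$ and
$$|\Gamma|-A+m\ge P_0\Big(1-\frac v{|\Omega^+|}\Big)=P_0-c_dv^\theta\Big(\frac v{|\Omega^+|}\Big)^{1/d}\ge P_0-\frac A4 .$$
Thus $\frac34A\le D+m$. If $A(\delta)>4D$, then on $(\delta/2,\delta)$ we have $v>0$ and $m\ge A/2\ge c_dv^\theta/4$ almost everywhere. Integration gives $v(\delta/2)^{1/d}\ge c_d\delta/(8d)>\delta/8$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounded}]
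We begin with case 3). The constants depend only on $\Omega$ and $B$, and $c\le1$.

\smallskip\noindent{\bf Step 1. The test field.}
Let $B'$ be a ball concentric with $B$ whose closure lies in $B\cap\{x_d>0\}$. At the lowest points of $\p\Omega$ we have $n=-e_d$. Hence there is $\delta>0$ such that $n_d<0$ on $\p\Omega\cap\{x_d\le3\delta\}$ and $B'\subset\{x_d>3\delta\}$. A vertical segment going up from a point of $\Omega$ cannot leave $\Omega$ below height $3\delta$. Paths in $\Omega$ can therefore be pushed above height $\delta$, and $\Omega_\delta=\Omega\cap\{x_d>\delta\}$ is connected.

Interpolating between $n_d$ and $-1$, and adding a bump supported in $B'$, we find $w\in C^2(\p\Omega)$ and $\alpha>0$ with
$$w=n_d\ \text{ for }x_d\le2\delta,\qquad w\le-\alpha\ \text{ outside }B',\qquad\int_{\p\Omega}w=0 .$$
Extend $(w-n_d)n$ along the normals to $\p\Omega$, dividing by the Jacobian of the normal coordinates. This gives a divergence free $C^1$ field near $\p\Omega$. Cut it off at a small distance from $\p\Omega$ and call the result $X^0$. Then $\dv X^0\in C^1_c(\Omega_\delta)$ has integral zero. As $\Omega_\delta$ is connected, $\dv X^0=\dv X^1$ for some $X^1\in C^1_c(\Omega_\delta)$. The field $X=e_d+X^0-X^1$ satisfies
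$$\dv X=0,\qquad X\cdot n=w,\qquad X=e_d\ \text{ for }x_d\le\delta .$$
Since $\p\Omega$ is connected, we can set $\beta=\nabla_{\p\Omega}\Delta_{\p\Omega}^{-1}w$. Then (\ref{pair}) holds with $G=\Omega$ and $\Sigma=\p\Omega$.

\smallskip\noindent{\bf Step 2. The differential inequality.}
By (\ref{bounds}) and (\ref{small}), $x_d^+\le c$, so $v(s)\le c|\Omega^+|/s$. Consequently
$$g\int_\Omega(\rho-\rho^-)X_d\ge(1-Cc)W .$$
For small $c$, Lemma \ref{l:slice} applies. As $\nabla X=0$ for $x_d\le\delta$, it gives with (\ref{bounds})
$$\Big|\int_\Omega\rho\,u\cdot\nabla_uX\Big|+\sigma\Big|\int_\Gamma\dv_\Gamma X\Big|\le C\E\le CcW .$$
Take $Y$ supported in $B$, with $Y\cdot n\ge0$ on $\p\Omega$ and $Y\cdot n=1$ on $\p\Omega\cap B'$. Lemma \ref{l:rellich} gives
$$\rho^-\int_{\p\Omega\cap B'}|u^-|^2\le C\big(\E+\sqrt{\rho^-\E}\,\|\omega^-_0\|_{L^2}\big)\le CcW .$$
Let $F=-J$ and $z=\|u^-\|_{L^2(\p\Omega\setminus B')}$. For small $c$, these estimates and Lemma \ref{l:local} yield
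$$F'\ge\frac W2+\frac{\alpha\rho^-}2z^2,\qquad|F|\le C\sqrt{\rho^+W}+C\rho^-z .$$
Lemma \ref{l:ode} gives $T\le C\sqrt{\rho^+/W}$.

\smallskip\noindent{\bf Step 3. Cases 1) and 2).}
In case 1), with $c\le H/4$, (\ref{diam}) keeps the drop below height $3H/4$. It thus avoids the ball of radius $H/4$ centered at a highest point of $\p\Omega$.

In case 2), $\Gamma(t)$ is a sphere of revolution, so it meets the axis. Its projection on a horizontal plane is a disc, whose radius $r$ satisfies $2\pi r^2\le|\Gamma(t)|\le R^2$. The drop thus avoids the ball of radius $R/2$ centered at a point of $\p\Omega$ farthest from the axis. That point has positive height, because $n$ is horizontal there. Both cases now follow from case 3).
\end{proof}

\section{Finite-time singularity formation away from the boundary}\label{s:neck}

We now prove Theorem \ref{t:neck}. The plane of symmetry $\Pi=\{x_1=0\}$ takes the place of the floor. It meets the interface, so we must show that the relevant part of $\Pi$ stays inside the drop.

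Write $x=(x_1,y)$ with $y\in\R^{d-1}$, and let $G=\Omega\cap\{x_1>0\}$. After a translation and a dilation, which only change $\sigma$ and $g$, we may assume that $B(0,8)\subset\Omega$. The constants in this section are independent of the small parameter $\delta>0$.

\subsection{Choice of initial data}
Fix a smooth convex body $\{|y|<5,\ |x_1|<\bar h(y)\}$, with $\bar h$ radial, $\bar h\le1$, and $\bar h=1$ for $|y|\le4$. Fix a smooth radial function $\xi(y)\in[0,1]$, equal to $0$ for $|y|\le1$ and to $1$ for $|y|\ge2$. Let
$$\Omega^+(0)=\{|y|<5,\ |x_1|<h_\delta(y)\},\qquad h_\delta=\xi\bar h+\delta(1-\xi).$$
This drop has thickness $2\delta$ over $\{|y|\le1\}$.

Let $\varphi\in C_c^\infty(\{|y|<1\})$ be radial with integral $1$. Let $\phi^+$ be harmonic in $\Omega^+(0)$, with boundary values $-\delta^{-1/4}\varphi(y)$. By Dirichlet's principle,
\begin{equation}\label{inner}
\int_{\Omega^+(0)}|\nabla\phi^+|^2\le\delta^{-1/2}\int_{\Omega^+(0)}|\nabla\varphi|^2\le C\sqrt\delta .
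\end{equation}
Let $\phi^-$ be the harmonic function of finite energy in $\Omega^-(0)$ with $\p_\nu\phi^-=\p_\nu\phi^+$ on $\Gamma(0)$ and $\p_n\phi^-=0$ on $\p\Omega$. The data $u_0^\pm=\nabla\phi^\pm$ are smooth and symmetric.

Extend $h_\delta$ by zero for $|y|\ge5$, and let $O_\delta=\{x\in B(0,7):x_1>h_\delta(y)\}$. The set $O_0$ is a connected Lipschitz domain, and $O_\delta$ is its image under a diffeomorphism which is $C^1$-close to the identity. Hence the Poincar\'e and $H^1$ extension constants of $O_\delta$ are uniform. Extending $\phi^-$ from $O_\delta$ to the half-ball and reflecting, we obtain an extension $\tilde\phi$ of $\phi^-$ to the drop with $\|\nabla\tilde\phi\|_{L^2(\Omega^+(0))}\le C\|\nabla\phi^-\|_{L^2}$. Since
$$\int_{\Omega^-(0)}|\nabla\phi^-|^2=-\int_{\Gamma(0)}\phi^-\p_\nu\phi^+=-\int_{\Omega^+(0)}\nabla\tilde\phi\cdot\nabla\phi^+,$$
we deduce from (\ref{inner}) that
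\begin{equation}\label{K0}
K(0)\le C\sqrt\delta .
\end{equation}

\subsection{Control of the position of the interface}
Let $S=\Pi\cap\{|y|=3\}$ and $\Sigma=\Pi\cap\{|y|\le7/2\}$.

\begin{lemma}\label{l:confine}
There is $t_0>0$ such that, for all small $\delta$ and all $t<\min(t_0,T)$,
$$K(t)\le1,\qquad\dist(\Gamma(t),S)>\tfrac12,\qquad\Sigma\subset\Omega^+(t).$$
If $d=2$, then also $\Omega^+(t)\subset B(0,6)$.
\end{lemma}

\begin{proof}
Put $\gamma(t)=\Gamma(t)\cap G$ and $\gamma_*=\{x_1=h_0(y),\ |y|\le5\}$. Let $\mathcal N$ be the open $\frac14$-neighborhood of $\gamma_*$. Both $\gamma_*$ and $\Gamma(0)$ are at distance $1$ from $S$, so $\dist(\cdot,S)>\frac34$ on $\mathcal N$.

The hypersurface $\gamma_*$ continues smoothly across its rim $|y|=5$ by reflection in $\Pi$. Cutting off the gradient of the signed distance, we obtain a field $Z\in C_c^\infty(\mathcal N)$ with $|Z|\le1$, equal on $\gamma_*$ to the outer unit normal, and with $Z_1=0$ on $\Pi\cap\{|y|\ge3\}$.

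Let $[0,t_1)\subset[0,T)$ be the maximal interval on which $\dist(\Gamma(t),S)>\frac12$. The flow of $u^+$ commutes with the reflection, so it maps $\Gamma(0)\cap\Pi$ onto $\Gamma(t)\cap\Pi$. These points start at $|y|=5$ and cannot reach $|y|=7/2$ before $t_1$. Thus $\Sigma\subset\Omega^+(t)$ for $t<t_1$, and the divergence theorem gives
$$\int_{\gamma(t)}Z\cdot\nu=\int_{\Omega^+(t)\cap G}\dv Z+\int_\Sigma Z_1 .$$
The time derivative of the right-hand side is $\int_{\Omega^+(t)\cap G}u\cdot\nabla\dv Z$, which is bounded by $C\sqrt K$. At time zero the left-hand side is at least $|\gamma(0)|-C\delta$. Hence
\begin{equation}\label{calib}
|\gamma(t)\cap\mathcal N|\ge|\gamma(0)|-C\delta-C\int_0^t\sqrt K .
\end{equation}
Since $|dx^+/dt|\le C\sqrt K$, the energy inequality and (\ref{K0}) give
$$K(t)+2\sigma|\gamma(t)|\le C\sqrt\delta+2\sigma|\gamma(0)|+C\int_0^t\sqrt K .$$
Subtracting $2\sigma$ times (\ref{calib}), we find
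$$K(t)+2\sigma|\gamma(t)\setminus\mathcal N|\le C\sqrt\delta+Ct\sup_{[0,t]}\sqrt K .$$
By Young's inequality the left-hand side is at most $C(\sqrt\delta+t^2)$. We can therefore fix $t_0$ so that, for small $\delta$ and $t<\min(t_0,t_1)$,
\begin{equation}\label{short}
K(t)\le1,\qquad|\gamma(t)\setminus\mathcal N|<\tfrac18,\qquad\gamma(t)\cap\mathcal N\neq\emptyset .
\end{equation}

The closure of $\gamma(t)$ is connected, being the image of $\Gamma(t)$ under $x\mapsto(|x_1|,y)$. Suppose that $t_1<\min(t_0,T)$. Just before $t_1$, the function $\dist(\cdot,S)$ then takes every value in $(\frac58,\frac34)$ on this set. If $d=2$, this requires length at least $\frac18$ outside $\mathcal N$. If $d=3$, it requires a meridian of length at least $\frac18$ outside $\mathcal N$ and in $\{|y|\ge2\}$, and so area at least $\pi/2$. Both contradict (\ref{short}).

Finally $\mathcal N\subset B(0,\frac{11}2)$. If $d=2$, connectedness and (\ref{short}) keep $\Gamma(t)$ in $B(0,6)$.
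\end{proof}

\subsection{Proof of Theorem \ref{t:neck}}
Choose a field $m\in C_c^\infty(\{|y|<13/4\};\R^{d-1})$ with $m=y/(d-1)$ for $|y|\le3$, and $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=1$. Since $n=-e_1$ on $\Pi$, the pair
$$X=\big(\zeta(x_1)\dv m,\,-\zeta'(x_1)\,m\big),\qquad\beta=-m$$
satisfies (\ref{pair}), with $X\cdot n=-1$ on $\Pi\cap\{|y|\le3\}$.

Let $t<\min(t_0,T)$. By Lemma \ref{l:confine}, Section \ref{s:local} applies with $\rho^*=\rho^+$. In Lemma \ref{l:rellich}, take for $Y$ the product of $-e_1$ with a cutoff supported in $\{\dist(\cdot,S)<\frac12\}$ and equal to $1$ on $\{\dist(\cdot,S)\le\frac14\}$. This gives $\int_{\Pi\cap\{3\le|y|\le13/4\}}|u^+|^2\le C$. For $F=-J$ and $z=\|u^+\|_{L^2(\Pi\cap\{|y|\le3\})}$, Lemma \ref{l:local} and the bounds on $K$ and $|\Gamma|$ then give
$$F'\ge-C+\frac{\rho^+}2z^2,\qquad|F|\le C+Cz .$$

It remains to estimate $F(0)$. Integrating $\p_1\phi^+$ from $0$ to $h_\delta(y)\le1$ and using (\ref{inner}), we get
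$$\int_\Sigma|\phi^++\delta^{-1/4}\varphi|^2\le C\sqrt\delta .$$
Since $\dv m=1$ on the support of $\varphi$,
$$F(0)=-\int_G\rho\,u_0\cdot X-\rho^+\int_\Sigma\phi^+\dv m\ge\rho^+\delta^{-1/4}-C .$$
For small $\delta$, the second part of Lemma \ref{l:ode} gives $\min(t_0,T)\le C\delta^{1/4}<t_0$. Hence $T\le C\delta^{1/4}$. Together with (\ref{K0}) and Lemma \ref{l:confine}, this proves the theorem.\qed

\section{Global solutions supported by circulation}\label{s:global}

We perturb a circular drop by the implicit function theorem. This is a familiar method for steady interfaces; see \cite{MNS} for drops, and \cite{CVWW}, \cite{SWZ} for hollow vortices under gravity.

\begin{proof}[Proof of Proposition \ref{p:global}]
In case 1), let $\Omega=B((0,4),4)$, $h=5$ and $U=0$. In case 2), let $\Omega=\{x_2>0\}$ and $U=1$, with $h$ large. We look for an interface
$$\Gamma=\{(0,h)+(1+\eta(\theta))(\sin\theta,\cos\theta)\},$$
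where $\eta\in C^{2,1/2}$ is small, $2\pi$-periodic, even, and orthogonal to $1$ and $\cos\theta$. For a constant $q$ fixed below, let $\psi$ be the bounded harmonic function in $\Omega^-$ with $\psi=0$ on $\p\Omega$ and $\psi=q-U(x_2-h)$ on $\Gamma$. Put $Q[\eta]=|\nabla\psi+Ue_2|^2$ on $\Gamma$, an even function of $\theta$.

In case 2), a M\"obius map takes $\Omega^-$ to a bounded domain, which shows that $\nabla\psi$ is bounded and square integrable. In both cases, pulling the Dirichlet problem back to a fixed domain and using Schauder theory shows that $Q$ is a $C^1$ map into $C^{1/2}$.

For $\eps\ge0$ take $u^+=\sqrt\eps\,Ue_1$ and $u^-=\sqrt\eps\,\nabla^\perp\psi$, and translate the configuration with velocity $u^+$. With the pressures given by Bernoulli's law in the moving frame, (\ref{euler}) reduces to
\begin{equation}\label{steady}
\sigma\kappa-\lambda+\tilde g\,(x_2-h)-\frac{\eps\rho^-}2Q[\eta]=0\quad\text{on }\Gamma,
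\end{equation}
where $\tilde g=(\rho^+-\rho^-)g$ and $\lambda$ is a constant. For $\eps=0$ a solution is $(\eta,\lambda,\tilde g)=(0,\sigma,0)$. The linearization there is
$$(\eta,\lambda,\tilde g)\mapsto-\sigma(\eta''+\eta)-\lambda+\tilde g\cos\theta ,$$
an isomorphism onto the even functions in $C^{1/2}$. We obtain a continuous branch of solutions for small $\eps$. Multiplying (\ref{steady}) by $\nu_2$ and integrating gives
$$\tilde g\,|\Omega^+|=\frac{\eps\rho^-}2\int_\Gamma Q[\eta]\,\nu_2 .$$
So every small $g>0$ is attained, provided that $\int_0^{2\pi}Q[0]\cos\theta\,d\theta>0$. We now check this, taking $\eta=0$.

In case 1) let $q=1$. Up to an additive constant, $\psi$ is a nonzero multiple of $\log(|x-z_-|/|x-z_+|)$, where the points $z_\pm=(0,12\pm\sqrt{48})$ are inverse with respect to both circles. Thus $Q[0]$ is proportional to $|x-z_-|^{-2}|x-z_+|^{-2}$. Both points lie above the center of the drop, so $Q[0]$ is strictly increasing in $\cos\theta$ and the integral is positive. Moreover $E_0\to2\pi\sigma<8\sigma=\sigma H$ as $\eps\to0$.

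In case 2) let $z=(0,\sqrt{h^2-1})$, and let $q$ be the constant value of $\log(|x-z|/|x+z|)$ on $\Gamma$. With $r=|x-(0,h)|$, we have
$$\psi=\log\frac{|x-z|}{|x+z|}-\frac{\cos\theta}r+\psi_1,$$
where $\psi_1$ is bounded and harmonic, vanishes on $\Gamma$, and satisfies $|\psi_1|\le1/h$ on the floor. The maximum principle and boundary gradient estimates give $\nabla\psi_1=O(1/h)$ on $\Gamma$. Hence $Q[0]\to(1+2\cos\theta)^2$ uniformly as $h\to\infty$, and the integral tends to $4\pi$.
\end{proof}

\end{document}
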